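\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of the Streaming Ellipsoidal Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric polytope in $\R^d$ with aspect ratio $\kappa$, whose vertices arrive in a stream, can be approximated by an ellipsoid within a factor $O(\sqrt{d\log(\kappa+1)})$ using $O(d^2)$ memory. This is the theorem titled ``Main Result'' in Ovsiankin's thesis. We prove both of its parts in about a page, from one determinant count. The same count gives short proofs of the thesis's rounding and coreset theorems for non-symmetric polytopes. It also proves the thesis's theorem on graph-constrained $\ell_2$-configuration, with a better running time.
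\end{abstract}

\section{Introduction}

An ellipsoid $\cE$ is an \emph{$\alpha$-approximation} to a symmetric convex body $X\subset\R^d$ if $\cE/\alpha\subseteq X\subseteq\cE$. By John's theorem \cite{Joh48}, one can always take $\alpha=\sqrt d$, and in general nothing smaller. Makarychev, Manoj, and Ovsiankin \cite{MMO22} showed that a low-memory algorithm can nearly match this bound after seeing each vertex of a polytope only once. Their theorem is the Main Result of Ovsiankin's thesis \cite[Theorem 2.3]{Ovs26}. This paper gives a simpler proof of it.

\subsection{Main Result}

\begin{problem}\label{prob:main}
Points $x_1,\dots,x_n\in\R^d$ arrive in order, and $n$ is unknown. After reading $x_t$, output an origin-centered ellipsoid $\cE_t$ that contains $\pm x_1,\dots,\pm x_t$. The final ellipsoid $\cE_n$ must be an $\alpha$-approximation to $X=\conv\{\pm x_1,\dots,\pm x_n\}$.
\end{problem}

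\begin{theorem}[Main Result]\label{thm:main}
Suppose that $rB_2^d\subseteq X\subseteq RB_2^d$, where $B_2^d$ is the Euclidean unit ball.
\begin{enumerate}
\item Given $r$, Problem~\ref{prob:main} can be solved with $\alpha\le 2\sqrt{d\log_2(2R/r)}$.
\item Given only $R/r$, it can be solved with $\alpha\le 2\sqrt{d\log_2(2\xi^2)}$, where $\xi=\max(2,R/r)$.
\end{enumerate}
In both cases $\alpha=O(\sqrt{d\log(R/r+1)})$. The algorithms are deterministic, take $O(d^2)$ time per point, and store $O(d^2)$ numbers.
\end{theorem}

Since $X=-X$, centering the two balls at the origin loses no generality. Our algorithms differ from those of \cite{Ovs26}, and the time bound saves a polylogarithmic factor in part~2. The problem does not require the ellipsoids $\cE_t$ to be nested. Ours are nested in part~1, but need not be in part~2.

\subsection{Further results}

The lemma behind Theorem~\ref{thm:main} also proves the main algorithmic theorems of Chapters 3 and 5 of the thesis. We do not treat the thesis's lower bounds or its Chapter~4 on block norms.

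\paragraph{General polytopes.}
For a stream $z_1,\dots,z_n\in\R^d$, let $Z_t=\conv\{z_1,\dots,z_t\}$ have dimension $d_t$ and circumradius $R_t$. Let $\hat r_t$ be the least inradius among the sets $Z_s$ with $s\le t$ and $d_s\ge1$, each measured inside its affine hull.

\begin{theorem}\label{thm:general}
There is a deterministic algorithm that irrevocably selects or rejects each point on arrival, and maintains a center $c_t$ and an origin-centered ellipsoid $\cE_t$, with the following guarantee. If $k_t$ points have been selected by time $t$, and $Y_t$ is their convex hull, then
\begin{equation}\label{eq:sandwich}
c_t+\frac{1}{k_t+1}\,\cE_t\;\subseteq\;Y_t\;\subseteq\;Z_t\;\subseteq\;c_t+\cE_t .
\end{equation}
It takes $O(d^2)$ time per point and stores $O(d^2)$ numbers; selected indices are written to the output. Moreover:
\begin{enumerate}
\item If $d_t\ge1$, then $k_t\le4(d_t+1)\log_2(2+2R_t/\hat r_t)$.
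\item If all coordinates are integers in $[-N,N]$, then $k_t\le4(d_t+1)\log_2(2+4N\sqrt d)$.
\item Given a ball $c_0+r_0B_2^d\subseteq Z_n$, a variant with the same costs maintains an ellipsoid containing $Z_t$, and finally rounds $Z_n$ within a factor
$\min\{2R_n/r_0,\ 1+4(d+1)\log_2(2+4R_n/r_0)\}$.
\end{enumerate}
\end{theorem}

Items 1, 2, and 3 imply Theorems 3.7, 3.8, and 3.6 of \cite{Ovs26}, respectively. Since \eqref{eq:sandwich} gives $Z_t\subseteq c_t+(k_t+1)(Y_t-c_t)$, items 1 and 2 also imply its coreset result, Theorem 3.9. These results first appeared in \cite{MMO24}.

\paragraph{Graph-constrained $\ell_2$-configuration.}
Here the input is a graph with $n$ vertices and $m$ edges, with bounds $0<l_{ij}\le u_{ij}$ on each edge. It is \emph{feasible} if some vectors $v_1,\dots,v_n\in\ell_2$ satisfy $l_{ij}\le\|v_i-v_j\|\le u_{ij}$ on all edges. Put $D=\max u_{ij}/l_{ij}$.

\begin{theorem}\label{thm:config}
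For $\eps,\delta\in(0,1)$, there is a randomized algorithm with running time
$nm\,\eps^{-3}\log(2/\delta)\cdot\polylog(nD/\eps)$
that either reports \textsc{Infeasible} or returns vectors satisfying
$l_{ij}^2\le\|v_i-v_j\|^2\le(1+\eps)u_{ij}^2$ on all edges. On a feasible instance, it reports \textsc{Infeasible} with probability at most $\delta$.
\end{theorem}

This implies \cite[Theorem 5.2]{Ovs26}, where the running time is $\widetilde O(nmD^5\eps^{-7.5}\log(1/\delta))$.

\subsection{Related work}

\paragraph{The earlier proofs.}
The proof of Theorem~\ref{thm:main} in \cite{MMO22,Ovs26} tracks a potential relative to each well-conditioned ellipsoid containing $X$, and then shows that the intersection of those ellipsoids approximates $X$. Its second part also needs rank-one SVD updates, a correction of the singular values, and a summation over scales. The proof for general polytopes verifies an explicit update by planar geometry and a series of analytic inequalities. The configuration algorithm combines dimension reduction, an approximate John ellipsoid, and a local-norm regret bound. We need none of these steps.

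\paragraph{Closest work and borrowed ideas.}
Our selection rule, and the bound \eqref{eq:cs} on its error, are due to Woodruff and Yasuda \cite{WY22}. For real inputs their factor is $O(\sqrt{d\log(n\kappa^{\mathsf{OL}})})$, where the online condition number $\kappa^{\mathsf{OL}}$ is not bounded in terms of $R/r$. So their result does not imply Theorem~\ref{thm:main}. We start their rule from $d$ artificial points, and count its selections with Lemma~\ref{lem:count}. That lemma is a form of the elliptical potential count from linear bandits \cite[Exercise 19.3]{LS20}, \cite[Lemma 7]{GSJ22}, and we include its proof. The ellipsoids $\cE(S)$ below come from the volumetric spanners of Hazan, Karnin, and Meka \cite{HKM13}. Creating geometric guesses only when they are needed is a familiar streaming device \cite{BMKK14}. Thus Sections~\ref{sec:dep} and~\ref{sec:indep} are a short combination of known ingredients.

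For general polytopes, \cite{MMO24} raise the question of adapting the rule of \cite{WY22} and identify moving the center as the obstacle. We resolve it with the lifting that Khachiyan \cite{Kha96} used offline: the center is the average of the selected points. The use of an integer Gram determinant follows \cite{WY22,MMO24}.

For configurations we run Young's algorithm for mixed packing and covering \cite{You01}, with an eigenvector as each increment, as in \cite{AHK05}. Claim~\ref{claim:loads} is Young's analysis. Our addition is Claim~\ref{claim:rounds}, which replaces the factor $m$ in his iteration count by $O(n\log(nD))$.

\paragraph{Proof sketch and outline.}
We keep a point whenever it escapes the ellipsoid generated by the points kept so far. With $k$ kept points, this ellipsoid is a $\sqrt k$-approximation. Each kept point doubles a determinant, which bounds $k$ and proves part~1 (Section~\ref{sec:dep}). For part~2 we run part~1 with every power of $\xi$ as a guess for $r$, and note that only two runs need memory at any time (Section~\ref{sec:indep}). Sections~\ref{sec:general} and~\ref{sec:config} prove the further results and are not needed for Theorem~\ref{thm:main}.

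\section{Preliminaries and Notation}

We write $\|\cdot\|$ for the Euclidean norm and $e_1,e_2,\dots$ for the standard basis. Running times count operations on real numbers, including roots, exponentials, logarithms, and rounding.

For a list of vectors $S=(y_1,\dots,y_k)$, define
\[
\cE(S)=\Big\{\sum_{i=1}^k\beta_iy_i:\ \|\beta\|\le1\Big\}.
\]
This is a linear image of a ball, hence an ellipsoid in the span of $S$. It contains each $\pm y_i$, and it can only grow when $S$ is extended. Since $\|\beta\|_1\le\sqrt k\,\|\beta\|$, we have
\begin{equation}\label{eq:cs}
\cE(S)\subseteq\sqrt k\cdot\conv\{\pm y_1,\dots,\pm y_k\}.
\end{equation}
If $S$ spans $\R^d$, the singular value decomposition of the matrix with columns $y_i$ gives
\begin{equation}\label{eq:form}
\cE(S)=\{x:\ x^\top M^{-1}x\le1\},\qquad\text{where } M=\sum_{i=1}^k y_iy_i^\top .
\end{equation}

\section{Scale-Dependent Algorithm}\label{sec:dep}

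\begin{algorithm}[ht]
\caption{The algorithm $\cA(\rho)$, for a radius $\rho>0$}\label{alg:dep}
\begin{algorithmic}[1]
\State $S\gets(\rho e_1,\dots,\rho e_d)$
\For{$t=1,\dots,n$}
  \State If $x_t\notin\cE(S)$, append $x_t$ to $S$
  \State Output $\cE_t=\cE(S)$
\EndFor
\end{algorithmic}
\end{algorithm}

The following lemma bounds the length of the list.

\begin{lemma}\label{lem:count}
Let $y_1,\dots,y_k\in\R^d$ have norm at most $L$, where $k\ge d$. Suppose that $|\det(y_1,\dots,y_d)|\ge\rho^d$ for some $\rho>0$, and that $y_i\notin\cE(y_1,\dots,y_{i-1})$ for all $i>d$. Then
\[
k\le4d\log_2(2L/\rho).
\]
\end{lemma}

\begin{proof}
Let $M_i=\sum_{j\le i}y_jy_j^\top$, so that $\det M_d\ge\rho^{2d}$. For $i>d$, the matrix determinant lemma and \eqref{eq:form} give
\[
\det M_i=(1+y_i^\top M_{i-1}^{-1}y_i)\det M_{i-1}\ge2\det M_{i-1}.
\]
Applying the AM--GM inequality to the eigenvalues of $M_k$, we obtain
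\[
2^{k-d}\rho^{2d}\le\det M_k\le(\tr M_k/d)^d\le(kL^2/d)^d .
\]
With $s=k/d$, this says $2^s\le2s(L/\rho)^2$. Since $s/2\le2^{s/2}$, it follows that $2^{s/2}\le(2L/\rho)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We run $\cA(r)$.

\emph{Correctness.} Once $x_t$ has been processed, it belongs to $\cE(S)$ and stays there. Hence $\cE_t$ contains $\pm x_1,\dots,\pm x_t$, whatever the initial radius. Every vector of the final list lies in $X$, because $rB_2^d\subseteq X$. If this list has length $k$, then \eqref{eq:cs} gives $\cE_n\subseteq\sqrt k\,X$, and Lemma~\ref{lem:count} gives $k\le4d\log_2(2R/r)$.

\emph{Runtime and memory.} By \eqref{eq:form}, it suffices to store $M^{-1}$ in place of $S$. Initially $M^{-1}=r^{-2}I$. Testing a point takes $O(d^2)$ time, and so does the Sherman--Morrison update of $M^{-1}$ when a point is appended.
\end{proof}

\section{Scale-Independent Algorithm}\label{sec:indep}

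\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Imagine running $\cA(\xi^j)$ on the whole stream for every $j\in\mathbb Z$, and call this \emph{copy $j$}. Let $L_t=\max_{i\le t}\|x_i\|$. While $L_t=0$, output any ball. Afterwards, define the integer $j_t$ by
\[
\xi^{j_t}<L_t\le\xi^{j_t+1},
\]
and output the current ellipsoid of copy $j_t-1$.

\emph{Correctness.} The ellipsoid of every copy contains $\pm x_1,\dots,\pm x_t$. The copy used at the end has radius $\rho=\xi^{j_n-1}<L_n/\xi\le r$. Therefore $\rho B_2^d\subseteq X\subseteq\xi^2\rho B_2^d$, and part~1 gives $\alpha\le2\sqrt{d\log_2(2\xi^2)}$.

\emph{Runtime and memory.} After step $t$, store only copies $j_t-1$ and $j_t$. Lower copies will never be used, since $j_t$ does not decrease. A copy $j>j_t$ is still in its initial state, since its initial ball has radius $\xi^j\ge L_t$ and so contains every point read so far. (The same holds for all copies while $L_t=0$.) Thus each of the two copies needed at step $t+1$ is either stored or can be created in $O(d^2)$ time. We then feed $x_{t+1}$ to both.
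\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{General Convex Polytopes}\label{sec:general}

To drop the symmetry, we require the coefficients to sum to one. For a list $S=(s_1,\dots,s_k)$, let
\[
\cF(S)=\Big\{\sum_{i=1}^k\beta_is_i:\ \sum_{i=1}^k\beta_i=1,\ \|\beta\|\le1\Big\}.
\]
The allowed vectors $\beta$ form a ball in a hyperplane, centered at $(1/k,\dots,1/k)$. So $\cF(S)$ is an ellipsoid in $\aff S$, centered at the average $c$ of $S$. It contains $S$, and it can only grow when $S$ is extended. For any $\rho>0$ and $o\in\R^d$, comparing first coordinates shows that
\begin{equation}\label{eq:lift}
z\in\cF(S)\iff(\rho,z-o)\in\cE\big((\rho,s_1-o),\dots,(\rho,s_k-o)\big).
\end{equation}

The algorithm starts with the empty list. It appends $z_t$ exactly when $z_t\notin\cF(S)$, and outputs $c_t+\cE_t=\cF(S)$.

Call $z_i$ \emph{new} if it lies outside $\aff\{z_1,\dots,z_{i-1}\}$, and for $i>1$ call its distance from that affine hull its \emph{height}. By time $t$ there are $d_t+1$ new points, including $z_1$, and the algorithm has selected all of them.

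\begin{claim}\label{claim:heights}
If the product of the $d_t$ heights up to time $t$ is at least $\rho^{d_t}$, where $\rho>0$, then $k_t\le4(d_t+1)\log_2(2+4R_t/\rho)$.
\end{claim}

\begin{proof}
Lift each selected point $z$ to $(\rho,z-z_1)$, a vector of norm at most $\rho+2R_t$. The lifts of the new points form a basis for the span of all the lifts. By Gram--Schmidt, their parallelepiped has volume $\rho$ times the product of the heights, which is at least $\rho^{d_t+1}$.

Move this basis to the front of the list. By \eqref{eq:lift}, each other lift $y$ was outside the ellipsoid $\cE(\cdot)$ of its predecessors before the move. This remains true after the move. Indeed, $y$ lies in the span of its old predecessors, and the basis vectors that moved past $y$ are independent modulo that span, so they get coefficient zero in any representation of $y$. Now apply Lemma~\ref{lem:count} in dimension $d_t+1$.
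\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Correctness.} Every point read lies in $\cF(S)$, which gives the last inclusion of \eqref{eq:sandwich}. For the first, take $z=\sum_i\beta_is_i\in\cF(S)$. Then
\[
c+\frac{z-c}{k+1}=\sum_{i=1}^k\frac{1+\beta_i}{k+1}\,s_i ,
\]
and this is a convex combination because $\beta_i\ge-1$ and $\sum_i\beta_i=1$.

\emph{Item 1.} Let $z_s$ be new, with height $h$. Inside its affine hull, $Z_s$ lies between $\aff Z_{s-1}$ and the parallel hyperplane through $z_s$. Hence $h$ is at least twice the inradius of $Z_s$, and Claim~\ref{claim:heights} applies with $\rho=2\hat r_t$.

\emph{Item 2.} The squared product of the heights is the Gram determinant of independent integer vectors $z_s-z_1$, so it is at least $1$. Apply Claim~\ref{claim:heights} with $\rho=1$ and $R_t\le N\sqrt d$.

\emph{Item 3.} Prefix the stream with $c_0,c_0+r_0e_1,\dots,c_0+r_0e_d$. This does not change $Z_n$ and makes every height $r_0$, so $k_n\le4(d+1)\log_2(2+4R_n/r_0)$. Also maintain the ball around $c_0$ of radius $L_t=\max(r_0,\max_{i\le t}\|z_i-c_0\|)\le2R_n$. Output this ball if $L_t/r_0<k_t+1$, and $\cF(S)$ otherwise.

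\emph{Runtime and memory.} Use \eqref{eq:lift} with $\rho=1$ and $o=0$. Store the count $k$, the average $c$, an orthonormal basis for the span of the selected lifts, and the quadratic form $f$ on this span given by \eqref{eq:form}. These describe $\cF(S)$. The value $f(y)$ is the least $\|\beta\|^2$ over representations of $y$ by the selected lifts. If an incoming lift lies in the span, we test it and update $f$ as in Section~\ref{sec:dep}. Otherwise write it as $w+h\nu$, with $w$ in the span, $h>0$, and $\nu$ a unit normal, and add $\nu$ to the basis. In a representation of $y+\theta\nu$ with $y$ in the old span, the incoming lift must have coefficient $\theta/h$. So the updated form is $f(y-\theta w/h)+(\theta/h)^2$. Each case takes $O(d^2)$ time.
\end{proof}

\section{Graph-Constrained \texorpdfstring{$\ell_2$}{l2}-Configuration}\label{sec:config}

This section uses two standard numerical tools. The first follows from the cited theorem by rescaling and stopping runs that take too long.

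\begin{fact}[{\cite[Theorem 3.1]{KS16}}]\label{fact:chol}
Let $A$ be the Laplacian of a connected graph with $n$ vertices and $m$ positively weighted edges. In $O(m\log^3n)$ time one can compute a vertex ordering and a lower triangular matrix $G$ with $O(m\log^3n)$ nonzero entries such that, with probability at least $1/2$, we have $A\preceq GG^\top\preceq3A$ in that ordering.
\end{fact}

\begin{fact}[Power method, \cite{KW92}]\label{fact:power}
Let $H\succ0$ be an $n\times n$ matrix and $\gamma\in(0,1)$. Using $O(\gamma^{-1}\log(2n/\gamma))$ products with $H$, the power method with a random start finds a unit vector $w$ such that $w^\top Hw\ge(1-\gamma)\lambda_{\max}(H)$ with probability at least $1/2$.
\end{fact}

We may assume that the graph is connected and $n\ge2$, by treating each component separately with failure probability $\delta/n$. Let $P$ and $Q$ be the families of vectors $(e_i-e_j)/u_{ij}$ and $(e_i-e_j)/l_{ij}$, indexed by the edges. Set $\eta=\eps/10$ and $\tau=(1+\ln m)/\eta$.

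The algorithm builds the configuration from coordinates $x_1,x_2,\ldots\in\R^n$, one per round. The \emph{load} of a vector $a$ is $\lambda(a)=\sum_t\ip{a,x_t}^2$, summed over completed rounds. Members of $P$ are always \emph{active}. A member of $Q$ is active while its load is below $\tau$.

\begin{algorithm}[ht]
\caption{Graph-constrained $\ell_2$-configuration}\label{alg:config}
\begin{algorithmic}[1]
\While{some member of $Q$ is active}
  \State $\Phi\gets\sum_{p\in P}\exp(\lambda(p))$ and $A\gets\Phi^{-1}\sum_{p\in P}\exp(\lambda(p))\,pp^\top$
  \State $\Psi\gets\sum_{\text{active }q\in Q}\exp(-\lambda(q))$ and $B\gets\Psi^{-1}\sum_{\text{active }q\in Q}\exp(-\lambda(q))\,qq^\top$
  \State Search for $x$ with $x^\top Bx\ge(1-\eta)x^\top Ax>0$; on failure, report \textsc{Infeasible}\label{line:search}
  \State Scale $x$ so that $\max_{\text{active }a}\ip{a,x}^2=\eta$, and take it as the next coordinate
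\EndWhile
\State \Return $v_i=\tau^{-1/2}(x_1(i),x_2(i),\dots)$ for $i=1,\dots,n$
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{claim:loads}
The load of each $p\in P$ never exceeds $(1+\eps)\tau$.
\end{claim}

\begin{proof}
For $s\in[0,\eta]$ we have $\exp(s)\le1+(1+\eta)s$ and $\exp(-s)\le1-(1-\eta)s$. So a round multiplies $\Phi$ by at most $\exp((1+\eta)x^\top Ax)$. It multiplies $\Psi$ by at most $1-(1-\eta)x^\top Bx\le\exp(-(1-\eta)^2x^\top Ax)$, since deactivating vectors only lowers $\Psi$. Both sums start at $m$.

Fix a round, and let $\sigma$ be the sum of $x^\top Ax$ over the earlier rounds. At its start some member of $Q$ is active, so $\exp(-\tau)<\Psi\le m\exp(-(1-\eta)^2\sigma)$. Thus $\sigma\le(1+\eta)\tau/(1-\eta)^2$. At its end, each $p\in P$ has load at most
\[
\eta+\ln\Phi\le\eta+\ln m+(1+\eta)\sigma\le\Big(\eta+\frac{(1+\eta)^2}{(1-\eta)^2}\Big)\tau\le(1+6\eta)\tau ,
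\]
where $\Phi$ is the value at the start of the round.
\end{proof}

To count the rounds, we apply the selection rule of Section~\ref{sec:dep} backwards in time. This happens only in the analysis.

\begin{claim}\label{claim:rounds}
At most $T_0=8n\tau\eta^{-1}\log_2(2D\sqrt n)$ rounds are completed.
\end{claim}

\begin{proof}
Suppose that $T$ rounds are completed. For each $t\le T$, let $a_t$ be a vector that is active in round $t$ and has $\ip{a_t,x_t}^2=\eta$. Start a list $S$ with a maximum-volume basis, chosen from $P$, of the $(n-1)$-dimensional span of $P$. For $t=T,T-1,\dots,1$, append $a_t$ if $a_t\notin\cE(S)$.

By Cramer's rule, members of $P$ have coordinates in $[-1,1]$ with respect to this basis, so members of $Q$ have coordinates in $[-D,D]$. Lemma~\ref{lem:count}, applied in these coordinates with $\rho=1$, bounds the final length of $S$ by $4n\log_2(2D\sqrt n)$.

Just after $a_t$ is processed, we have $a_t\in\cE(S)$. Every vector then in $S$ is active in some round $s\ge t$, and hence in round $t$. By Cauchy--Schwarz, the final list satisfies
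\[
\eta=\ip{a_t,x_t}^2\le\sum_{a\in S\text{ active in round }t}\ip{a,x_t}^2 .
\]
Sum this over $t$. A vector gains load at most $2\tau$ while it is active, by Claim~\ref{claim:loads} for $P$ and by definition for $Q$. Hence $\eta T\le2\tau|S|$.
\end{proof}

\begin{claim}\label{claim:search}
If the instance is feasible, a trial taking time $m\eta^{-1}\polylog(n/\eta)$ finds a vector for Line~\ref{line:search} with probability at least $1/4$.
\end{claim}

\begin{proof}
Both $A$ and $B$ are Laplacians. Apply Fact~\ref{fact:chol} to $A$, and suppose that it succeeds. Fix the last vertex at the origin by deleting the last row and column of $A$, $B$, and $G$. As $G$ is lower triangular, we now have $0\prec A\preceq GG^\top\preceq3A$.

Translate a feasible configuration so that the last vertex is at the origin. Its coordinate vectors $y_j$ satisfy $\sum_jy_j^\top Ay_j\le1\le\sum_jy_j^\top By_j$. So some $y\ne0$ has $y^\top(B-A)y\ge0$. Therefore the matrix
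\[
H=2I+G^{-1}(B-A)G^{-\top}\succeq I
\]
has $\lambda_{\max}(H)\ge2$. Products with $H$ take $O(m\log^3n)$ time by triangular solves. With probability at least $1/2$, Fact~\ref{fact:power} gives a unit vector $w$ with $w^\top Hw\ge2-\eta/3$. Then $x=G^{-\top}w$ satisfies $x^\top Ax\ge1/3$ and $x^\top(B-A)x\ge-\eta/3\ge-\eta\,x^\top Ax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
Implement Line~\ref{line:search} by $O(\log(T_0/\delta))$ independent trials, checking each candidate directly in $O(m)$ time.

\emph{Correctness.} If vectors are returned, every load in $Q$ is at least $\tau$, and every load in $P$ is at most $(1+\eps)\tau$. These are the required distance bounds. On a feasible instance, Claims~\ref{claim:rounds} and~\ref{claim:search} and a union bound show that all searches succeed with probability at least $1-\delta$.

\emph{Runtime.} There are $O(n\eps^{-2}\log(2m)\log(nD))$ rounds. Each takes $m\eps^{-1}\log(T_0/\delta)\polylog(n/\eps)$ time.
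\end{proof}

\end{document}
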